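\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\Adm}{\mathbb A}
\newcommand{\eps}{\varepsilon}
\newcommand{\pr}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{A short proof of the limit theorem for L\'evy walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A L\'evy walk travels at unit speed along straight lines whose durations and directions are i.i.d.
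Magdziarz, Scheffler, Straka and \.Zebrowski showed that it has a scaling limit in the $M_1$ topology whenever the space-time random walk of its turning points has a $J_1$ limit with strictly increasing time component.
We give a short proof of this theorem. If the coordinate that counts steps is deleted from a parametric representation of the space-time walk, a parametric representation of the L\'evy walk remains, and the same is true of the two limit processes.
The proof also shows that $M_1$ convergence of the space-time walk is enough.
\end{abstract}

\maketitle

\section{Introduction}

In a continuous time random walk (CTRW), a particle alternates between random waiting times and random jumps. The model goes back to Montroll and Weiss \cite{MW}. If the particle covers each jump at unit speed, so that long displacements take a long time, one obtains the \emph{L\'evy walk}. Such a coupling of space and time was proposed in \cite{SKW}, and its many uses in the study of anomalous transport are surveyed in \cite{ZDK}.

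Functional limit theorems for CTRWs were obtained in \cite{MS,BMS,SH}, among other works. The corresponding theorem for L\'evy walks is due to Magdziarz, Scheffler, Straka and \.Zebrowski \cite[Section~4]{MSSZ} (Theorem~4.11 in the journal version). They write the L\'evy walk as the image of a space-time random walk under a path mapping $\Phi$, and show that $\Phi$ turns $J_1$ convergence into $M_1$ convergence. Their proof starts from the theorem of Straka and Henry \cite{SH} on lagging and leading CTRWs. It sorts time points into six types and checks a local criterion for $M_1$ convergence type by type, with further subcases at the jumps of the limit. Separate arguments show that $\Phi$ takes values in Skorokhod space and is measurable.

The closest other work is that of Magdziarz and \.Zebrowski \cite{MZ} on general interpolated CTRWs. They start from $J_1$ convergence of the CTRW paths, match their ``stairs'', and estimate distances between finite ordered subsets of completed graphs. The recent paper \cite{WTW} on random velocities relies on the theorem of \cite{MSSZ}.

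In this paper we reprove that theorem from the definition of the $M_1$ topology. The completed graph of the space-time walk is a curve with three coordinates: position, physical time and number of steps. If we delete the third coordinate, we are left with the graph of the L\'evy walk. The same holds for the limit processes, and deleting a coordinate does not increase the distance between two curves. Hence $\Phi$ is continuous on a set which carries both the walks and their limit. No limit theorem for CTRWs is needed, nor any result on compositions or inverses of paths, and measurability follows from continuity.

The mapping $\Phi$ and the continuous mapping strategy are taken from \cite{MSSZ}. Our treatment of $\Phi$ is modelled on Whitt's proof that the inverse map is $M_1$-continuous, in which the two coordinates of a parametric representation are exchanged; see \cite{Whitt80} and \cite[Section~13.6]{Whitt}. The governing equations of \cite{MSSZ} are a separate matter, which we do not revisit.

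Section 2 describes the model. Section 3 recalls the topologies and states the assumptions. Section 4 contains the theorem and its proof.

\section{The model}

Let $J_1,J_2,\dots$ be i.i.d.\ non-negative durations, not almost surely zero. Let $\Lambda_1,\Lambda_2,\dots$ be i.i.d.\ unit vectors in $\R^m$, independent of the durations. For $k\ge0$ and $t\ge0$ put
\[
S(k)=\sum_{i=1}^k J_i\Lambda_i,\qquad T(k)=\sum_{i=1}^k J_i,\qquad N_t=\max\{k: T(k)\le t\}.
\]
Almost surely $T(k)\to\infty$, so $N_t$ is finite. The \emph{L\'evy walk} is
\[
W(t)=S(N_t)+\bigl(t-T(N_t)\bigr)\Lambda_{N_t+1},\qquad t\ge0 .
\]
Thus the graph $\{(W(t),t):t\ge0\}$ is the polygonal line with successive vertices $(S(k),T(k))$. A step with $J_k=0$ merely repeats a vertex.

Given a spatial scaling sequence $B(n)$ and a temporal scaling sequence $b(n)>0$, set
\begin{equation}\label{eq:scaled}
\begin{gathered}
Z_n(r)=\bigl(A_n(r),D_n(r)\bigr)=\bigl(B(n)S(\lfloor nr\rfloor),\,b(n)T(\lfloor nr\rfloor)\bigr),\\
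W_n(t)=B(n)W\bigl(t/b(n)\bigr).
\end{gathered}
\end{equation}
The graph of $W_n$ is then the polygonal line with vertices $Z_n(k/n)$, $k\ge0$.

\section{Convergence assumptions}

Let $\D(\R^k)$ be the space of paths $\xi:[0,\infty)\to\R^k$ that are right-continuous with left limits (r.c.l.l.), with the convention $\xi(0-)=\xi(0)$. A \emph{parametric representation} of $\xi$ on $[0,\tau]$, or \emph{representation} for short, is a continuous curve $(u,v):[0,1]\to\R^k\times[0,\tau]$ such that
\begin{enumerate}
\item[(R1)] $v$ is non-decreasing, $v(0)=0$ and $v(1)=\tau$;
\item[(R2)] for each $t\in[0,\tau]$, on the interval $\{v=t\}$ the function $u$ runs along the line segment from $\xi(t-)$ to $\xi(t)$ without turning back.
\end{enumerate}
In other words, the curve traverses the completed graph of $\xi$ in order. Every r.c.l.l.\ path has representations. Call two curves $(u,v)$ and $(u',v')$ \emph{$\eps$-close} if $\|u-u'\|\le\eps$ and $|v-v'|\le\eps$ on $[0,1]$, where $\|\cdot\|$ is the Euclidean norm. Let $\dist_\tau(\xi,\xi')$ be the infimum of all $\eps$ for which $\xi$ and $\xi'$ have $\eps$-close representations on $[0,\tau]$. The (strong) $M_1$ topology is the metrizable topology on $\D(\R^k)$ in which $\xi_n\to\xi$ if and only if
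\[
\dist_\tau(\xi_n,\xi)\to0\quad\text{for every continuity point $\tau>0$ of $\xi$;}
\]
see \cite[Sections 12.3 and 12.9]{Whitt}.

The $J_1$ topology is defined in the same way, except that the infimum is over all $\eps$ for which some increasing homeomorphism $\lambda$ of $[0,\tau]$ satisfies $\|\xi\circ\lambda-\xi'\|\le\eps$ and $|\lambda-\mathrm{id}|\le\eps$ on $[0,\tau]$. For both topologies the Borel $\sigma$-field is generated by the evaluations \cite[Theorem 11.5.2]{Whitt}.

It is classical that $J_1$ is finer than $M_1$, and the reason is brief. Given $\lambda$ as above, take a representation $((u,u'),v)$ of the pair $(\xi\circ\lambda,\xi')$. Then $(u,\lambda\circ v)$ represents $\xi$ and $(u',v)$ represents $\xi'$. These curves are $\eps$-close, because each value of $u-u'$ is a convex combination of a value and a left limit of $\xi\circ\lambda-\xi'$.

We make two assumptions.
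\begin{enumerate}
\item[(A1)] $Z_n$ converges weakly in $\D(\R^{m+1})$, with respect to $M_1$, to a process $Z=(A,D)$.
\item[(A2)] The paths of $D$ are almost surely strictly increasing.
\end{enumerate}
In \cite{MSSZ} the hypotheses are (A2) and weak $J_1$ convergence of $Z_n$ to $Z$. The latter implies (A1), as we have just seen.

The next lemma ensures that the limit of the L\'evy walk is defined at all times.

\begin{lemma}\label{lem:unbounded}
Almost surely, $D(0)=0$ and $D$ is unbounded.
\end{lemma}

\begin{proof}
A representation of $\xi$ on $[0,\tau]$ has $u(0)=\xi(0)$ and $u(1)=\xi(\tau)$. Hence $D_n(r)$ converges in law to $D(r)$ if $r=0$ or if $Z$ is almost surely continuous at $r$. In particular $D(0)=0$. Only countably many $r$ are excluded, so we can choose $r>0$ such that none of $r,2r,3r,\dots$ is excluded. The $J_i$ are i.i.d.\ and $\lfloor nkr\rfloor\ge k\lfloor nr\rfloor$, so $\E e^{-D_n(kr)}\le(\E e^{-D_n(r)})^k$. In the limit, $\E e^{-D(kr)}\le(\E e^{-D(r)})^k$. Since $D(r)>0$ almost surely, this tends to $0$ as $k\to\infty$.
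\end{proof}

\section{The limit theorem}

Call a path $z=(a,d)\in\D(\R^m\times\R)$ \emph{admissible} if $d$ is non-decreasing and unbounded, $d(0)=0$, and one of the following holds:
\begin{enumerate}
\item[(a)] $z$ is a step function with finitely many jumps in each bounded interval, and $d$ jumps whenever $z$ does;
\item[(b)] $d$ is strictly increasing.
\end{enumerate}
Let $\Adm$ be the set of admissible paths. Almost surely, $Z_n$ is of type (a) and $Z$ is of type (b).

For $z\in\Adm$ put
\[
I_r=[d(r-),d(r)],\qquad e(t)=\inf\{r\ge0:d(r)>t\},
\]
so that $t\in I_{e(t)}$ for all $t\ge0$. For type (b) the intervals $I_r$ are pairwise disjoint, and therefore
\begin{equation}\label{eq:unique}
t\in I_r\iff r=e(t).
\end{equation}
We define $w=\Phi(z)$ as follows, writing $r=e(t)$:
\begin{equation}\label{eq:Phi}
w(t)=
\begin{cases}
a(r) & \text{if } d(r-)=d(r),\\[1ex]
a(r-)+\dfrac{t-d(r-)}{d(r)-d(r-)}\bigl(a(r)-a(r-)\bigr) & \text{if } d(r-)<d(r).
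\end{cases}
\end{equation}
Suppose that $z$ is of type (a), with jump times $r_1<r_2<\cdots$, and put $r_0=0$. Then $e(t)=r_k$ for $d(r_{k-1})\le t<d(r_k)$. So the graph of $w$ is the polygonal line with vertices $z(r_0),z(r_1),\dots$. In particular,
\begin{equation}\label{eq:Wn}
\Phi(Z_n)=W_n .
\end{equation}

The following lemma is the main step.

\begin{lemma}\label{lem:delete}
Let $z=(a,d)\in\Adm$ and $w=\Phi(z)$. Then $w$ is r.c.l.l. If $((u,v),\rho)$ represents $z$ on $[0,R]$, then $(u,v)$ represents $w$ on $[0,d(R)]$.
\end{lemma}

\begin{proof}
The function $v$ runs upwards through the intervals $I_r$, $0\le r\le R$, in their natural order. This gives (R1) with $\tau=d(R)$.

Fix $t\in[0,d(R)]$. We claim that on $\{v=t\}$ the function $u$ runs along a segment, possibly a single point, without turning back, and ends at $w(t)$. For type (a), the curve $(u,v)$ stays on the polygonal graph of $w$, so $u=w(t)$ on $\{v=t\}$. For type (b), put $r=e(t)$. Since $v(s)\in I_{\rho(s)}$ for every $s$, \eqref{eq:unique} gives $\{v=t\}\subset\{\rho=r\}$. If $d$ jumps at $r$, then $(w(t),t)$ is the only point of the segment $[z(r-),z(r)]$ with last coordinate $t$, so again $u=w(t)$ on $\{v=t\}$. If $d$ is continuous at $r$, then $\{v=t\}=\{\rho=r\}$, and there $u$ runs along the segment from $a(r-)$ to $a(r)=w(t)$ without turning back. This proves the claim.

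It remains to find where the segment starts. Write $\{v=t\}=[\sigma_-(t),\sigma_+(t)]$. Since $v$ is continuous and non-decreasing, $\sigma_+$ is right-continuous and has left limit $\sigma_-(t)$ at $t>0$. By the claim, $w=u\circ\sigma_+$. Hence $w$ is r.c.l.l.\ on $[0,d(R)]$ and $w(t-)=u(\sigma_-(t))$ for $t>0$. For $t=0$ the same holds, because $u(0)=a(0)=w(0)$. This proves (R2). As $R$ is arbitrary and $d$ is unbounded, $w$ is r.c.l.l.\ on $[0,\infty)$.
\end{proof}

The horizon $d(R)$ depends on the path, so we have to stop the curves at a common time.

\begin{lemma}\label{lem:stop}
Let $\eps>0$, and let $(u,v)$ and $(u',v')$ be $\eps$-close representations of $\xi$ on $[0,\tau]$ and of $\xi'$ on $[0,\tau']$. Then for $0<t\le\tau\wedge\tau'$,
\[
\dist_t(\xi,\xi')\le\eps+\diam\{\xi(t'):t'\ge0,\ |t'-t|\le2\eps\}.
\]
\end{lemma}

\begin{proof}
Let $\sigma$ and $\sigma'$ be the largest points of $\{v=t\}$ and $\{v'=t\}$. The stopped curves $s\mapsto(u,v)(s\wedge\sigma)$ and $s\mapsto(u',v')(s\wedge\sigma')$ represent $\xi$ and $\xi'$ on $[0,t]$. Their time components are $v\wedge t$ and $v'\wedge t$, which differ by at most $\eps$. For the space components,
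\[
\|u'(s\wedge\sigma')-u(s\wedge\sigma)\|\le\eps+\|u(s\wedge\sigma')-u(s\wedge\sigma)\|.
\]
The two arguments on the right either coincide or both lie between $\sigma$ and $\sigma'$. On that interval $|v-t|\le\eps$, since this holds at its endpoints. So there $u$ takes values in the closed convex hull of the set in the statement, and this hull has the same diameter as the set.
\end{proof}

\begin{prop}\label{prop:cont}
The mapping $\Phi:\Adm\to\D(\R^m)$ is continuous when both spaces carry the $M_1$ topology.
\end{prop}

\begin{proof}
Let $z_n=(a_n,d_n)\to z=(a,d)$ in $\Adm$, and put $w_n=\Phi(z_n)$ and $w=\Phi(z)$. Let $t>0$ be a continuity point of $w$. Choose a continuity point $R$ of $z$ with $d(R)>t$, and let $0<\eps<d(R)-t$. For large $n$, the paths $z$ and $z_n$ have $\eps$-close representations on $[0,R]$. Delete their last coordinates. By Lemma~\ref{lem:delete}, this leaves $\eps$-close representations of $w$ on $[0,d(R)]$ and of $w_n$ on $[0,d_n(R)]$. In particular $d_n(R)\ge d(R)-\eps>t$, and Lemma~\ref{lem:stop} gives
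\[
\limsup_{n\to\infty}\,\dist_t(w,w_n)\le\eps+\diam\{w(t'):t'\ge0,\ |t'-t|\le2\eps\}.
\]
The right-hand side tends to $0$ with $\eps$, because $w$ is continuous at $t$.
\end{proof}

We state the theorem with the limit process written as in \cite{MSSZ}.

\begin{theorem}\label{th:limit}
Suppose that the processes $(A_n,D_n)$ in \eqref{eq:scaled} converge weakly in $\D(\R^{m+1})$ to $(A,D)$ with respect to $J_1$, or only with respect to $M_1$. Suppose that $D$ is almost surely strictly increasing. Then $W_n$ converges weakly in $\D(\R^m)$, with respect to $M_1$, to the process
\begin{equation}\label{eq:L}
L(t)=
\begin{cases}
X(t) & \text{if } t\in\mathcal R(D),\\[1ex]
X(t)+\dfrac{t-G(t)}{H(t)-G(t)}\bigl(Y(t)-X(t)\bigr) & \text{if } t\notin\mathcal R(D),
\end{cases}
\end{equation}
where
\begin{align*}
\mathcal R(D)&=\{D(r):r\ge0\}, & E(t)&=\inf\{r:D(r)>t\},\\
X(t)&=\lim_{t'\downarrow t}A\bigl(E(t')-\bigr), & Y(t)&=A\bigl(E(t)\bigr),\\
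G(t)&=\lim_{t'\downarrow t}D\bigl(E(t')-\bigr), & H(t)&=D\bigl(E(t)\bigr).
\end{align*}
\end{theorem}

\begin{proof}
In either case (A1) and (A2) hold. By Lemma~\ref{lem:unbounded}, after discarding null sets we may assume that $Z_n$ and $Z$ take values in $\Adm$.

We first check that $L=\Phi(Z)$. Fix $t$ and put $r=E(t)$. By \eqref{eq:unique}, $t\in\mathcal R(D)$ if and only if $t=D(r)$. If $t=D(r)$, then $E(t')>r$ for $t'>t$, and $E(t')\to r$ as $t'\downarrow t$. So $X(t)=A(r)$, which is also the value given by either line of \eqref{eq:Phi}. If $t<D(r)$, then $E=r$ on $[t,D(r)]$. So $(X(t),G(t))=Z(r-)$ and $(Y(t),H(t))=Z(r)$, and the second lines of \eqref{eq:L} and \eqref{eq:Phi} agree.

Now let $F\subset\D(\R^m)$ be $M_1$-closed. By Proposition~\ref{prop:cont}, $\Phi^{-1}(F)=\Adm\cap F'$ for some $M_1$-closed set $F'\subset\D(\R^{m+1})$. With \eqref{eq:Wn}, this gives
\[
\{W_n\in F\}=\{Z_n\in F'\},\qquad\{L\in F\}=\{Z\in F'\}.
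\]
Thus $W_n$ and $L$ are measurable. By the portmanteau theorem \cite[Theorem~2.1]{Bill}, probability measures $\mu_n$ on a metric space converge weakly to $\mu$ if and only if $\limsup\mu_n(C)\le\mu(C)$ for every closed set $C$. Hence (A1) yields
\[
\limsup_{n\to\infty}\pr(W_n\in F)=\limsup_{n\to\infty}\pr(Z_n\in F')\le\pr(Z\in F')=\pr(L\in F),
\]
and $W_n$ converges weakly to $L$.
\end{proof}

\begin{cor}\label{cor:regimes}
Under the assumptions of Theorem~\ref{th:limit}, the following hold.
\begin{enumerate}
\item If almost surely $A$ jumps only when $D$ does, then $L$ is continuous, and $W_n$ converges weakly to $L$ with respect to locally uniform convergence.
\item If $D(r)=r$ for all $r$, then $L=A$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) The proof of Lemma~\ref{lem:delete} shows that $L$ can jump at $t$ only if $A$ jumps at $E(t)$ and $D$ does not. So $L$ is continuous, and so is each $W_n$. If $(u,v)$ and $(u',v')$ are $\eps$-close representations of continuous paths $\xi$ and $\xi'$, then $u=\xi\circ v$ and $u'=\xi'\circ v'$. It follows that
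\[
\|\xi'\circ v'-\xi\circ v'\|\le\eps+\|\xi\circ v-\xi\circ v'\|.
\]
Hence on the set of continuous paths, $M_1$ convergence is locally uniform convergence.

(2) This is the first line of \eqref{eq:Phi}.
\end{proof}

\begin{remark}[Stable durations]
Let $J_1$ be in the domain of attraction of a $\beta$-stable law. The convergence of the space-time walk is verified in \cite{MSSZ} in two regimes. The ballistic regime $\beta\in(0,1)$ falls under part (1) of Corollary~\ref{cor:regimes}. The regime $\beta\in(1,2)$ with $\E\Lambda_1=0$ falls under part (2).
\end{remark}

\begin{remark}[Other interpolated walks]
The i.i.d.\ assumption served only to make $T$ and $D$ unbounded. Unit speed served only to exclude displacements of zero duration. So the same proof applies to the linear interpolation of any triangular array of jumps and positive waiting times, with arbitrary dependence, provided that (A1) and (A2) hold and that $D_n$ and $D$ are almost surely unbounded.
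\end{remark}

Finally, an example shows why Proposition~\ref{prop:cont} needs the convergence of $(a_n,d_n)$ as a single path in $\R^{m+1}$.

\begin{example}
Take $m=1$ and
\[
d_n(r)=d(r)=r+\mathbf 1_{[1,\infty)}(r),\qquad a_n=\mathbf 1_{[1+1/n,\infty)},\qquad a=\mathbf 1_{[1,\infty)}.
\]
Each coordinate converges, even in $J_1$. However, $\Phi(a_n,d_n)=\mathbf 1_{[2+1/n,\infty)}$ tends to $\mathbf 1_{[2,\infty)}$, whereas $\Phi(a,d)$ rises linearly from $0$ to $1$ on $[1,2]$. The space-time curve of $(a_n,d_n)$ approaches two sides of a square, while that of $(a,d)$ follows the diagonal.
\end{example}

\begin{thebibliography}{99}

\bibitem{BMS}
P. Becker-Kern, M.M. Meerschaert and H.P. Scheffler,
\emph{Limit theorems for coupled continuous time random walks},
Ann. Probab. \textbf{32} (2004), 730--756.

\bibitem{Bill}
P. Billingsley,
\emph{Convergence of Probability Measures}, 2nd ed., Wiley, New York, 1999.

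\bibitem{MSSZ}
M. Magdziarz, H.P. Scheffler, P. Straka and P. \.Zebrowski,
\emph{Limit theorems and governing equations for L\'evy walks},
Stochastic Process. Appl. \textbf{125} (2015), 4021--4038; arXiv:1408.1737.

\bibitem{MZ}
M. Magdziarz and P. \.Zebrowski,
\emph{Functional convergence of continuous-time random walks with continuous paths},
Commun. Contemp. Math. (2022), doi:10.1142/S0219199721501066; preprint version arXiv:1305.4058.

\bibitem{MS}
M.M. Meerschaert and H.P. Scheffler,
\emph{Limit theorems for continuous-time random walks with infinite mean waiting times},
J. Appl. Probab. \textbf{41} (2004), 623--638.

\bibitem{MW}
E.W. Montroll and G.H. Weiss,
\emph{Random walks on lattices. II},
J. Math. Phys. \textbf{6} (1965), 167--181.

\bibitem{SKW}
M.F. Shlesinger, J. Klafter and Y.M. Wong,
\emph{Random walks with infinite spatial and temporal moments},
J. Stat. Phys. \textbf{27} (1982), 499--512.

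\bibitem{SH}
P. Straka and B.I. Henry,
\emph{Lagging and leading coupled continuous time random walks, renewal times and their joint limits},
Stochastic Process. Appl. \textbf{121} (2011), 324--336.

\bibitem{Whitt80}
W. Whitt,
\emph{Some useful functions for functional limit theorems},
Math. Oper. Res. \textbf{5} (1980), 67--85.

\bibitem{Whitt}
W. Whitt,
\emph{Stochastic-Process Limits}, Springer, New York, 2002.

\bibitem{WTW}
H. Woszczek, M.A. Teuerle and A. Wy{\l}oma\'nska,
\emph{Scaling limits of L\'evy walks with random velocities},
preprint (2026), arXiv:2604.23610.

\bibitem{ZDK}
V. Zaburdaev, S. Denisov and J. Klafter,
\emph{L\'evy walks},
Rev. Mod. Phys. \textbf{87} (2015), 483--530.

\end{thebibliography}

\end{document}
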